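# Deflated Multiple Shooting Shadowing for Chaotic Dynamical Systems without Uniform Hyperbolicity

Claude

*Autonomous unpublished manuscript*

## Abstract

Shadowing methods estimate sensitivities of long-time averages in chaotic simulations. Multiple shooting shadowing (MSS) reduces this task to a linear system that can be solved in parallel in time. Unfortunately, without uniform hyperbolicity its condition number $\kappa$ can grow without bound with the time horizon. Existing MSS solvers limit this growth with a filter that changes the answer. This paper presents deflated multiple shooting shadowing (DMSS), which provably converges at any prescribed linear rate for every trajectory, horizon and filtering parameter, including zero. The size of its coarse space is bounded by a finite-time Kaplan–Yorke dimension, and the Kaplan–Yorke dimension is shown to be the sharp worst-case threshold for such spaces. A time-parallel version needs a number of rounds of tangent and adjoint solves proportional to $\log\kappa$, in place of $\sqrt\kappa$. A lower bound for all matrix-free algorithms shows that this dependence is optimal.

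## 1. Introduction

Gradients of time-averaged outputs are needed for design, control and uncertainty quantification with unsteady simulations. If a simulation is chaotic, its tangent and adjoint solutions grow exponentially and do not supply these gradients. Least squares shadowing (LSS) removes the growth by selecting the tangent solution of smallest norm [1]. The MSS method of Blonigan and Wang measures this norm only at checkpoints, which gives a much smaller linear system [2].

Unfortunately, this system can be very slow to solve. Blonigan and Wang estimated its largest eigenvalue and observed that its smallest eigenvalue falls by orders of magnitude as the horizon grows. They attributed this to the lack of uniform hyperbolicity, and shifted the spectrum by a filtering parameter $\epsilon$. The preconditioned solver of Shawki and Papadakis also relies on regularization for the small eigenvalues [3]. In both cases, speed is obtained by changing the computed sensitivity.

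This paper presents DMSS, which removes the small and the large eigenvalues while leaving the solution unchanged. Three results are proved.

1. For any $q\in(0,1)$, the relative error after $k$ iterations is at most $2q^k$. No hyperbolicity, ergodicity or filtering is assumed. The coarse space needed for this has a mean size per checkpoint of at most twice a finite-time Kaplan–Yorke dimension (Theorem 1).
2. Coarse spaces larger than the Kaplan–Yorke dimension always suffice for a bounded condition number. With smaller ones, it can be exponentially large in the horizon (Theorem 4).
3. The setup and the solve together need a number of time-parallel rounds that is logarithmic in $\kappa$, and this cannot be improved (Corollary 3 and Theorem 5).

Section 2 reviews MSS and the solvers developed since. Section 3 formulates DMSS, and section 4 covers its implementation. Section 5 evaluates its size in two examples. Next, section 6 analyzes the rate of convergence and states the lower bounds. Finally, section 7 discusses the scope of the results. Longer proofs are in the appendices.

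## 2. Shadowing for a Chaotic Dynamical System

### 2.1 Multiple Shooting Shadowing

Consider a trajectory of $du/dt=f(u;s)$ with $u\in\mathbb R^n$, and checkpoints $t_0<\dots<t_K$. The transition matrix $\Phi_i$ is the tangent propagator from $t_{i-1}$ to $t_i$, followed by the orthogonal projection that removes the component along $f$. A product with $\Phi_i$ is a *tangent solve*, and a product with $\Phi_i^T$ is an *adjoint solve*. Define

$$(Bv)_i=\Phi_iv_{i-1}-v_i\quad(1\le i\le K),\qquad (B^Tw)_i=\Phi_{i+1}^Tw_{i+1}-w_i\quad(0\le i\le K),$$

where terms containing $w_0$ or $w_{K+1}$ are zero. Tangent MSS [2] solves

$$Aw=b,\qquad A=BB^T+\epsilon I,\qquad v=B^Tw. \tag{1}$$

Here $b$ is determined by $\partial f/\partial s$, and $v$ is the shadowing direction. The sensitivity is $g^Tv$ plus a term independent of $v$, where $g$ is determined by the objective function.

Deleting the first block column of $B$ leaves a square triangular matrix $B_1$ with $-1$ on its diagonal. Since $A\succeq B_1B_1^T$, the matrix $A$ is positive definite for all $\epsilon\ge0$, and

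$$\det A\ge1. \tag{2}$$

Its extreme eigenvalues are $\mu_{min}$ and $\mu_{max}$, and $\kappa=\mu_{max}/\mu_{min}$. Unmarked norms are Euclidean or spectral, and $\|w\|_A^2=w^TAw$. Singular values $\sigma_k$ are listed in decreasing order. The conjugate gradient (CG) method, started from zero, reduces the error in this energy norm by at least the factor

$$2\left(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\right)^k \tag{3}$$

in $k$ iterations [4].

### 2.2 Existing Solvers

On uniformly hyperbolic attractors, the conditioning of shadowing is independent of the horizon [5]. Outside this class, the closest work is that of Shawki and Papadakis [3], who build a block diagonal preconditioner from partial singular value decompositions (SVDs) of the $\Phi_i$. With regularization, they observe iteration counts almost independent of the horizon.

No block diagonal preconditioner $T\succ0$ can remove the small eigenvalues. To see this, scale $T$ so that $T^{-1}\preceq A\preceq\kappa_TT^{-1}$, where $\kappa_T$ is the preconditioned condition number. The diagonal blocks of $A$ dominate $I$, so $I\preceq\kappa_TT^{-1}\preceq\kappa_TA$. Therefore $\kappa_T\ge1/\mu_{min}$.

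Another approach is non-intrusive LSS (NILSS) [6], along with its adjoint [7] and the stabilized march [8]. These methods propagate at least as many homogeneous solutions as there are unstable directions. They visit the $K$ segments in sequence, and their analyses assume uniform hyperbolicity. Recently, Vargas et al. introduced a time-parallel shadowing relaxation for computing chaotic trajectories [9]. They prove local linear convergence and give a horizon-independent estimate of the rate, which they describe as heuristic.

DMSS uses several known ideas. Deflated CG is due to Nicolaides [10]. Randomized SVDs have been used in time-parallel solvers for data assimilation [11] and in Parareal [12]. The recursion in section 3.1 resembles a reduced-rank square root filter [13], with the singular value shrinkage used in Frequent Directions [14]. The Kaplan–Yorke dimension [15] is classically estimated by volume arguments [16], and a local version has been used to select ranks in data assimilation [17]. The contributions here are the coarse space for (1), the bounds on its quality and size, and their sharpness.

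## 3. Deflated Multiple Shooting Shadowing Formulation

At each checkpoint $i=1,\dots,K$, choose an $n\times z_i$ matrix $Z_i$ with orthonormal columns. The *coarse space* $\mathcal Z$ is the range of $Z=\operatorname{diag}(Z_1,\dots,Z_K)$. Define

$$E=Z^TAZ,\qquad H=I-ZE^{-1}Z^TA,\qquad S=AH.$$

The symmetric matrix $S$ has kernel $\mathcal Z$, and is regarded from here on as an operator on $\mathcal Z^\perp$. It is the Schur complement left by eliminating the coarse unknowns. Hence, for $x\in\mathcal Z^\perp$,

$$x^TSx=\|Hx\|_A^2=\min_{w\in x+\mathcal Z}\|w\|_A^2,\qquad x^TS^{-1}x=x^TA^{-1}x. \tag{4}$$

DMSS applies CG to $Sx=H^Tb$, starting from zero. Its $k$th iterate $x^k$ gives

$$w^k=ZE^{-1}Z^Tb+Hx^k. \tag{5}$$

### 3.1 The Coarse Space

Fix $\tau\ge0$, $\theta>0$ and $q\in(0,1)$ with $\tau^2+\theta^2\le q^2$. For each segment, take an $n\times p_i$ matrix $U_i$ with orthonormal columns such that

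$$\|(I-U_iU_i^T)\Phi_i\|\le\tau. \tag{6}$$

One choice is the set of left singular vectors with singular values above $\tau$. These vectors describe growth within one segment. Small eigenvalues of $A$ involve many segments, so the coarse space must also retain directions that the adjoint equation has amplified elsewhere.

Start with an empty matrix $Y_K$. For $i=K,\dots,1$, define

$$G_i=\theta^{-1}\Phi_i^T[\,U_i\;\;Y_i\,],\qquad Y_{i-1}Y_{i-1}^T=(G_iG_i^T-I)_+. \tag{7}$$

The subscript $+$ means that negative eigenvalues are replaced by zero. The matrix $Y_{i-1}$ has $r_{i-1}$ columns, one for each singular value of $G_i$ above 1. Finally, let $Z_i$ be an orthonormal basis for the range of $[\,U_i\;\;Y_i\,]$.

The ranks $r_i$ are chosen by the recursion itself. To bound them, consider the $nK$ numbers $\log(\sigma_k(\Phi_i)/\theta)$, with $\log0=-\infty$, and define

$$D(\theta)=\frac1K\max\{N:\text{some }N\text{ of these numbers have a nonnegative sum}\}. \tag{8}$$

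This is the Kaplan–Yorke rule applied to the finite-time exponents of all segments together, after a shift by $\log(1/\theta)$. Adding $\log2$ to each selected number shows that

$$D(\theta)\le\frac1K\sum_{i,k}\max\{0,\log_2(2\sigma_k(\Phi_i)/\theta)\}. \tag{9}$$

Strongly damped modes do not contribute to this bound, however many there are.

Also, suppose that $\psi$ is concave and $\sum_{k\le r}\log(\sigma_k(\Phi_i)/\theta)\le\psi(r)$ for all $i$ and $0\le r\le n$. If an optimal selection takes $m_i$ numbers from segment $i$, Jensen's inequality gives

$$\psi(D(\theta))\ge\frac1K\sum_i\psi(m_i)\ge0. \tag{10}$$

**Theorem 1.** *Let $\Phi_1,\dots,\Phi_K$ be arbitrary real $n\times n$ matrices, and let $\epsilon\ge0$. Set*

$$\alpha=\sqrt{(1-q)^2+\epsilon},\qquad\beta=\sqrt{(1+q)^2+\epsilon}.$$

*The coarse space defined by (6) and (7) satisfies*

$$\alpha^2I\preceq S\preceq\beta^2I,\qquad \|w-w^k\|_A\le2q^k\|w\|_A,\qquad \frac1K\sum_{i=1}^Kr_i\le D(\theta).$$

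*If $\tau=\theta=q/\sqrt2$ and $U_i$ consists of the left singular vectors with singular values above $\tau$, then $\dim\mathcal Z\le2K\,D(q/\sqrt2)$.*

The convergence bounds are proved in section 6 and the size bounds in Appendix A.

### 3.2 Adjoint Formulation

Adjoint MSS solves $A\hat w=-Bg$ with the same matrix [2], so Theorem 1 applies unchanged. The coarse space in (7) does not depend on $b$, $g$ or $\epsilon$. One setup therefore serves all design parameters, objectives and filters.

## 4. Implementation

### 4.1 DMSS Algorithm

> **Coarse Space Sweep**
>
> *Inputs:* Bases $U_i$ satisfying (6), threshold $\theta$, segments $a+1,\dots,e$;
>
> *Outputs:* $Z_i$ and $F_i=\Phi_i^TZ_i$ on these segments
>
> Set $Y_e$ to be empty. For $i=e,\dots,a+1$:
> 1. Factor $[\,U_i\;\;Y_i\,]=Z_iC_i$, with $Z_i$ an orthonormal basis of its range.
> 2. Compute $F_i$ with $z_i$ simultaneous adjoint solves.
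> 3. Compute the thin SVD of $G_i=F_iC_i/\theta$.
> 4. For each singular value $\sigma>1$, multiply its left singular vector by $\sqrt{\sigma^2-1}$ and store it as a column of $Y_{i-1}$.

> **DMSS Solver**
>
> *Inputs:* Right hand side $b$, filter $\epsilon\ge0$, matrices $Z_i$ and $F_i$;
>
> *Outputs:* $w^k$ and $v^k=B^Tw^k$
>
> 1. Factor the symmetric block tridiagonal matrix $E$, which has blocks $E_{ii}=F_i^TF_i+(1+\epsilon)I$ and $E_{i-1,i}=-Z_{i-1}^TF_i$.
> 2. Run CG on $Sx=H^Tb$. To apply $S$ to $x\in\mathcal Z^\perp$, compute $y=B^Tx$ and $c=E^{-1}(B^TZ)^Ty$. Then $Sx=B(y-B^TZc)+\epsilon(x-Zc)$.
> 3. Recover $w^k$ from (5).

The nonzero blocks of $B^TZ$ are the stored matrices $F_i$ and $-Z_i$. Each iteration therefore needs one tangent and one adjoint solve per segment, the same as an MSS iteration.

### 4.2 Time-Parallel DMSS

A *round* is a collection of tangent and adjoint solves whose inputs are all known before any of them starts. The number of rounds measures time-parallel run time when these solves dominate the cost. A CG iteration takes two rounds, but a sweep over the whole horizon takes $K$.

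To avoid this, divide the segments into consecutive blocks of length $L$, the last possibly shorter. For each block, start a separate sweep $L$ segments beyond its end, or at $K$ if that comes first. Keep $Z_i$ and $F_i$ only inside the block. These sweeps run simultaneously in at most $2L$ rounds.

**Theorem 2.** *The ranks produced by all these sweeps sum to at most $2K D(\theta)$. Let $\mu_c\ge\mu_{min}$ be the smallest eigenvalue of $E$, with $\mu_c=\infty$ if $\mathcal Z=\{0\}$, and set*

$$\zeta=q^L\sqrt{1+\beta^2/\mu_c}.$$

*If $\zeta<\alpha$, then $(\alpha-\zeta)^2I\preceq S\preceq\beta^2I$.*

The number $\zeta$ is computed from the coarse matrix alone. One can therefore double $L$ until $\zeta\le\alpha/4$ or $L\ge K$, without knowing $\kappa$. Computing the $U_i$ by randomized subspace iteration gives a bound for the entire solve.

**Corollary 3.** *Suppose that $\|\Phi_i\|\le M$ and $\sigma_{d+1}(\Phi_i)\le1/8$ for all $i$, where $M\ge1$ and $2\le d\le n-2$. Let $\epsilon\ge0$ and $\delta,\nu\in(0,1/2)$. With probability at least $1-\nu$, time-parallel DMSS attains $\|w-w^k\|_A\le\delta\|w\|_A$ in*

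$$O\!\left(\log\frac{\kappa nK}{\nu\delta}\right)$$

*rounds, including all setup. The mean number of solves per segment is*

$$O\!\left(d\log\frac{nK}{\nu}+d\log(8M)\log\log(4\kappa)+\log\frac1\delta\right).$$

Both statements are proved in Appendix B. For comparison, (3) guarantees $O(\sqrt\kappa\log(1/\delta))$ rounds for MSS, and a marching method takes at least $K$.

### 4.3 Memory Requirements of DMSS

Storing $Z_i$ and $F_i$ adds $2z_i$ state vectors on segment $i$, where $z_i\le p_i+r_i$. The sweep takes $O(n(p_i+r_i)^2)$ arithmetic operations on that segment. A block Cholesky factorization of $E$ takes $O(\sum_i z_i^3)$ operations and no tangent or adjoint solves. Alternatively, block cyclic reduction solves the coarse system in $O(\log K)$ parallel stages.

## 5. Examples of DMSS

### 5.1 Kuramoto–Sivashinsky Equation

The equation studied in [2] is

$$u_t=-(u+c)u_x-u_{xx}-u_{xxxx},\qquad u=u_x=0\ \text{ at }x=0,\ell.$$

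Consider any Galerkin discretization in $H_0^2(0,\ell)$ with the $L^2$ inner product, and segments of length $\Delta T$. Integration by parts and $\|v_x\|^2\le\|v\|\|v_{xx}\|$ give

$$\left\langle\frac{\partial f}{\partial u}v,v\right\rangle=-\frac12\int u_xv^2\,dx+\|v_x\|^2-\|v_{xx}\|^2\le\frac{1+\|u_x\|_\infty}2\|v\|^2-\frac12\|v_{xx}\|^2.$$

By the min-max principle, the $k$th largest eigenvalue of the symmetric part of $\partial f/\partial u$ is at most $\frac12[1+\|u_x\|_\infty-(\pi k/\ell)^4]$. Liouville's formula bounds the growth rate of $r$-dimensional volumes by the sum of the first $r$ of these eigenvalues [16]. The projection in $\Phi_i$ cannot increase volumes.

Let $a$ be the largest segment average of $\|u_x\|_\infty$. Since $\sum_{k\le r}k^4\ge r^5/5$, equation (10) applies with

$$\psi(r)=r\left(\frac{(1+a)\Delta T}2+\log\frac1\theta\right)-\frac{\Delta T}{10}\left(\frac\pi\ell\right)^4r^5.$$

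It follows that

$$D(\theta)\le\frac\ell\pi\left(5(1+a)+\frac{10\log(1/\theta)}{\Delta T}\right)^{1/4}.$$

The resolution and the horizon enter only through $a$. Theorem 1 thus gives a rate and a size for this equation with no hypothesis about its attractor.

### 5.2 Ergodic Flows with Long Time Segments

Draw $u(t_0)$ from a compactly supported ergodic invariant probability measure of a $C^1$ vector field, other than an equilibrium. Let $n_u$ be the number of nonnegative Lyapunov exponents, excluding the one along $f$. Use segments of length $\Delta T$ and the singular vector choice of $U_i$ with $\tau=\theta$. Then

$$\Pr(z_i\le2n_u)\to1\quad\text{as }\Delta T\to\infty,\quad\text{uniformly in }i\text{ and }K. \tag{11}$$

This is proved in Appendix A. With long segments, DMSS typically stores the same order of vectors as NILSS, without being given $n_u$.

## 6. Rate of Convergence of DMSS

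### 6.1 The Largest Eigenvalue

Let $x\in\mathcal Z^\perp$. Each $x_i$ is orthogonal to $U_i$, so (6) gives $\|\Phi_i^Tx_i\|\le\tau\|x_i\|$. Therefore $\|B^Tx\|\le(1+\tau)\|x\|$. By (4),

$$x^TSx\le\|x\|_A^2\le\beta^2\|x\|^2. \tag{12}$$

Unlike the largest eigenvalue of $A$, this bound does not involve the growth of the tangent solution.

### 6.2 The Smallest Eigenvalue

The recursion (7) constructs a metric in which every segment is a contraction. Set $X_i=I+Y_iY_i^T$. By (7), $X_{i-1}\succeq I$ and $X_{i-1}\succeq G_iG_i^T$. Hence

$$\Phi_i^TX_i\Phi_i=\Phi_i^T(I-U_iU_i^T)\Phi_i+\theta^2G_iG_i^T\preceq\tau^2I+\theta^2X_{i-1}\preceq q^2X_{i-1}.$$

Equivalently, $\|X_i^{1/2}\Phi_iX_{i-1}^{-1/2}\|\le q$. Define $|a|_i=\|X_i^{-1/2}a\|$. Transposing the last bound gives

$$|\Phi_i^Ta|_{i-1}\le q|a|_i. \tag{13}$$

The matrices $X_i$ may be arbitrarily ill-conditioned. However, $X_i$ is the identity on the orthogonal complement of the range of $Y_i$, so

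$$\operatorname{dist}(a,\operatorname{range}Y_i)\le|a|_i\le\|a\|. \tag{14}$$

Now take any $w$. Let $y=B^Tw$, and let $x$ be the orthogonal projection of $w$ onto $\mathcal Z^\perp$. Since $w_i=\Phi_{i+1}^Tw_{i+1}-y_i$, equations (13) and (14) imply

$$\|x_i\|\le|w_i|_i\le q|w_{i+1}|_{i+1}+\|y_i\|. \tag{15}$$

Iterating up to $w_K=-y_K$ gives $\|x_i\|\le\sum_{j=0}^{K-i}q^j\|y_{i+j}\|$. Young's convolution inequality then yields

$$(1-q)\|x\|\le\|B^Tw\|.$$

Squaring and adding $\epsilon\|x\|^2\le\epsilon\|w\|^2$ gives $\alpha^2\|x\|^2\le\|w\|_A^2$. By (4), $S\succeq\alpha^2I$.

For the exact solutions $w$ and $x$, equation (5) gives $w-w^k=H(x-x^k)$. Thus $\|w-w^k\|_A=\|x-x^k\|_S$, while $\|x\|_S\le\|w\|_A$ by (4). Since $\beta/\alpha\le(1+q)/(1-q)$, applying (3) to $S$ proves the error bound in Theorem 1.

The residual $R=b-Aw^k$ equals $S(x-x^k)$, so it also certifies the error:

$$\|R\|/\beta\le\|w-w^k\|_A\le\|R\|/\alpha.$$

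In particular, the iteration error in the sensitivity is at most $\|g\|\|R\|/\alpha$, whatever the value of $\mu_{min}$.

### 6.3 Controlling the Condition Number with the Coarse Dimension

The two lower bounds below are worst-case statements about transition matrices. They use invertible matrices, as obtained by writing $\Phi_i$ in coordinates normal to $f$.

Fix $\sigma_1\ge\dots\ge\sigma_n>0$ with $\sigma_1>1>\sigma_1\cdots\sigma_n$. Let $\psi$ be the piecewise linear function with $\psi(r)=\sum_{k\le r}\log\sigma_k$ at integers. It is concave, and its unique positive zero is the Kaplan–Yorke dimension $D_{KY}$.

**Theorem 4.** *Consider sequences in which every $\Phi_i$ has singular values $\sigma_1,\dots,\sigma_n$.*

*(a) If $D'>D_{KY}$, every such sequence has a coarse space of dimension at most $D'K$ for which the condition number of $S$ is bounded by a constant. The constant depends only on $D'$ and the $\sigma_k$.*

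*(b) If $0\le D'<D_{KY}$, there are $c_1,c_2>0$ and such sequences, with $K$ arbitrarily large, that have the following property at $\epsilon=0$. For every choice of $Z_1,\dots,Z_K$ with $\sum z_i\le D'K$, and every positive definite block diagonal preconditioner for $S$, the preconditioned condition number is at least $c_1e^{c_2K}$.*

The proof is in Appendix C. Counting only the expanding directions of each segment is therefore not enough in general.

### 6.4 The Number of Time-Parallel Rounds

Consider any randomized algorithm that accesses the $\Phi_i$ only through tangent and adjoint solves. It may use unlimited arithmetic and communication between rounds.

**Theorem 5.** *Let $R,W\ge1$ be integers, $K=4R+2$, and $n>W+81(2R+1)^4W^2$. There is a distribution of problems (1) with*

$$\epsilon=0,\qquad\|\Phi_i\|\le8,\qquad\sigma_2(\Phi_i)\le1/8,\qquad\kappa\le2^{12R+14},$$

*on which every algorithm using at most $R$ rounds and $W$ solves per segment returns $\tilde v$ with $\|\tilde v-v\|\le\|v\|/2$ with probability less than $2/3$.*

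The proof is in Appendix D. These problems satisfy the hypotheses of Corollary 3. When $n$ is polynomial in $R$, DMSS solves them in $O(R)$ rounds with $O(\log(2R))$ solves per segment on average. The logarithmic dependence on $\kappa$ is therefore optimal up to a constant factor.

## 7. Conclusion

The convergence rate of MSS need not depend on the hyperbolicity of the attractor. One adjoint sweep produces a coarse space that gives any prescribed rate on any horizon, and the sweep can be shortened to logarithmically many time-parallel rounds. The filtering parameter can then be chosen for accuracy alone.

These results concern the solution of the MSS equations along a given trajectory. They do not remove the known difference between shadowing sensitivities and the true linear response [18, 19]. The gain over NILSS lies in parallel run time and in the generality of the guarantee, and no reduction in total work is claimed.

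The analysis assumes exact arithmetic, and no numerical experiments are reported. The ill-conditioning is confined to the small matrix $E$, so the effect of round-off on the sweep and the coarse solve is the natural next question.

## Appendix A. Size of the Coarse Space

Write $\omega_r=\sigma_1\cdots\sigma_r$, with $\omega_0=1$. This is the norm of the $r$th exterior power of a matrix, so it is submultiplicative. By (7),

$$G_iG_i^T\preceq\theta^{-2}\Phi_i^TX_i\Phi_i. \tag{16}$$

Put $r=r_{i-1}$. The eigenvalues of $X_{i-1}$ are the $r$ largest eigenvalues of $G_iG_i^T$, followed by ones. Therefore

$$\det X_{i-1}=\omega_r(G_iG_i^T)\le\theta^{-2r}\omega_r(\Phi_i)^2\,\omega_r(X_i)\le\theta^{-2r}\omega_r(\Phi_i)^2\det X_i.$$

The last step uses $X_i\succeq I$. Take logarithms and sum over a sweep from $e$ to $a+1$. Since $X_e=I$,

$$0\le\frac12\log\det X_a\le\sum_{i=a+1}^e\ \sum_{k\le r_{i-1}}\log\frac{\sigma_k(\Phi_i)}\theta. \tag{17}$$

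For the full sweep, this is a selection of $\sum_i r_{i-1}$ numbers in (8) with a nonnegative sum. Since $r_K=0$, it follows that $\sum_{i=1}^K r_i\le KD(\theta)$.

The singular values above $\theta$ form another admissible selection. For the singular vector choice with $\tau=\theta$, this gives $\sum p_i\le KD(\theta)$ and completes the proof of Theorem 1. ∎

To prove (11), let $N(u)$ be the sum of the stable subspace and the span of $f(u)$. It has codimension $n_u$. The tangent propagator maps $f$ to $f$, so a product of consecutive $\Phi_i$ equals the propagator followed by a single projection. By Oseledets' theorem [20], there are $\lambda>0$ and an almost surely finite function $C(u)$, both independent of $\Delta T$, such that

$$\|\Phi_{i+j-1}\cdots\Phi_i\,a\|\le C(u(t_{i-1}))\,e^{-\lambda j\Delta T}\|a\|\qquad\text{for }a\in N(u(t_{i-1})),\ j\ge1.$$

Iterate (16), using $X_i\preceq I+G_{i+1}G_{i+1}^T$ and $X_K=I$. For the same $a$,

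$$\|G_i^Ta\|^2\le\sum_{j=1}^{K-i+1}\theta^{-2j}\|\Phi_{i+j-1}\cdots\Phi_i\,a\|^2\le C(u(t_{i-1}))^2\sum_{j\ge1}\left(\frac{e^{-\lambda\Delta T}}\theta\right)^{2j}\|a\|^2.$$

If the last coefficient is at most 1, the min-max principle gives $r_{i-1}\le n_u$. The term $j=1$ then gives $p_i\le n_u$ as well. By invariance of the measure, the probability of this event is independent of $i$ and $K$, and it tends to 1. Applying this at $i$ and $i+1$ proves (11). ∎

## Appendix B. Convergence of Time-Parallel DMSS

**Proof of Theorem 2.** Each sweep satisfies (17). The sweeps for the even-numbered blocks use disjoint segments, so their ranks sum to at most $KD(\theta)$. The same holds for the odd-numbered blocks. The upper bound (12) is unchanged.

Use $w$, $x$ and $y$ as in section 6.2. Suppose that checkpoint $i$ lies in a block whose sweep starts at $e<K$. Iterating (15) in the metrics of that sweep gives

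$$\|x_i\|\le\sum_{j=0}^{e-i-1}q^j\|y_{i+j}\|+q^{e-i}\|w_e\|.$$

If $e=K$, the estimate of section 6.2 holds with no remainder.

Within a block with $e<K$, the exponents $e-i$ are distinct and at least $L$. Different blocks of this kind have different $e$. The remainders therefore have Euclidean norm at most $q^L\|w\|/\sqrt{1-q^2}$, which gives

$$(1-q)\|x\|\le\|y\|+q^L\|w\|.$$

Together with $\sqrt\epsilon\|x\|\le\sqrt\epsilon\|w\|$, the triangle inequality in $\mathbb R^2$ yields

$$\alpha\|x\|\le\|w\|_A+q^L\|w\|. \tag{18}$$

Now choose $w=Hx=x-z$, where $z$ is the $A$-orthogonal projection of $x$ onto $\mathcal Z$. By (12),

$$\mu_c\|z\|^2\le\|z\|_A^2\le\|x\|_A^2\le\beta^2\|x\|^2.$$

Since $x\perp z$, this gives $q^L\|w\|\le\zeta\|x\|$. Equations (4) and (18) now show that $\|x\|_S\ge(\alpha-\zeta)\|x\|$. ∎

**Proof of Corollary 3.** Take $\tau=\theta=1/4$ and $q=1/2$. Let $j=2m+1$, and let $U_i$ span $(\Phi_i\Phi_i^T)^m\Phi_i\Omega_i$, where $\Omega_i$ is an $n\times(d+2)$ standard Gaussian matrix. Theorems 9.2 and 10.5 of Halko, Martinsson and Tropp [21] give

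$$\mathbb E\,\|(I-U_iU_i^T)\Phi_i\|^j\le\sqrt{d+1}\left(\sum_{k>d}\sigma_k(\Phi_i)^{2j}\right)^{1/2}\le n8^{-j}.$$

By Markov's inequality, (6) fails on some segment with probability at most $nK2^{-j}$. Take the smallest odd $j\ge\log_2(nK/\nu)$. This stage needs $j$ rounds and $j(d+2)$ solves per segment.

Next, $\epsilon\le\mu_{min}\le\mu_c$ and $\mu_{max}\ge1$, so

$$\zeta^2\le4^{-L}\left(2+\frac9{4\mu_{min}}\right)\le\frac{17}4\,4^{-L}\kappa.$$

Since $\alpha\ge1/2$, the test $\zeta\le\alpha/4$ passes once $L\ge5+\frac12\log_2\kappa$. Doubling $L$ thus takes $O(\log\log(4\kappa))$ trials and $O(1+\log\kappa)$ rounds in total.

By (9), $D(1/4)\le d\log_2(8M)$. Each trial therefore uses at most $2(d+2)+2d\log_2(8M)$ solves per segment on average.

When the doubling stops, Theorem 2 bounds the condition number of $S$ by 16. If it stops because $L\ge K$, Theorem 1 does so instead. By (3), $O(\log(1/\delta))$ iterations suffice. ∎

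## Appendix C. The Kaplan–Yorke Threshold

**Part (a).** It is enough to treat $D'\le n$. Choose $\theta<1$ with $\psi(D')+D'\log(1/\theta)<0$. By (10) and concavity, $D(\theta)<D'$. Choose $\tau$ small enough that $q=\sqrt{\tau^2+\theta^2}<1$.

Run (7), but let $Z_i$ span only $Y_i$. Appendix A gives $\dim\mathcal Z\le D'K$. Section 6.2 used only that the range of $Z_i$ contains that of $Y_i$, so $S\succeq\alpha^2I$ still holds. Also $S\preceq((1+\sigma_1)^2+\epsilon)I$. The condition number is at most $(1+\sigma_1)^2/(1-q)^2$.

**Part (b).** Let $K=Nh$ for integers $N$ and $h$. Give coordinate $k\in\{0,\dots,n-1\}$ the phase

$$\varphi_k(i)=(k-i/h)\bmod n\ \in[0,n).$$

Let $\Phi_i$ be diagonal, with $k$th entry $\sigma_{\lfloor\varphi_k(i)\rfloor+1}$. These entries are a permutation of the prescribed singular values.

First, many diagonal entries of $A^{-1}$ are shown to be large. Fix $k$ and an index $nh<i\le K-nh$. Let $a<i\le a'$ be the consecutive integer zeros of $\varphi_k$ around $i$, so that $a'-a=nh$. Define

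$$w_j=e^{h\psi(\varphi_k(j))}\,\mathbf e_k\quad\text{for }a<j\le a',$$

and $w_j=0$ otherwise. On this interval, $\Phi_j^Tw_j=e^{h\psi(\varphi_k(j)+1/h)}\mathbf e_k$. Thus $B^Tw$ has only two nonzero blocks, $e^{h\psi(n)}\mathbf e_k$ at $a$ and $-\mathbf e_k$ at $a'$. As $\psi(n)<0$, this gives $w^TAw\le2$. The Cauchy–Schwarz inequality then implies

$$(A^{-1})_{(i,k),(i,k)}\ge\tfrac12e^{2h\psi(\varphi_k(i))}. \tag{19}$$

Next, the coarse space is shown to miss many of these directions. Put $\gamma=(D_{KY}-D')/4$ and $J=[\gamma,D_{KY}-\gamma]$. Let $\psi_*>0$ be the minimum of $\psi$ on $J$, and set $\Gamma=\frac12e^{2h\psi_*}$. Let $m_i$ count the coordinates whose phase at checkpoint $i$ lies in $J$.

During any $h$ consecutive steps, every multiple of $1/h$ in $[0,n)$ occurs once as a phase. Hence

$$\sum_{nh<i\le K-nh}m_i\ge(N-2n)\big(h(D'+2\gamma)-1\big)\ge(D'+\gamma)K,$$

provided that $N$ is fixed large enough and $h$ is large. Since $\sum z_i\le D'K$ and $m_i\le n$, the number $m$ of these checkpoints with $m_i>z_i$ is at least $\gamma K/n$.

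At each such checkpoint there is a unit vector $x_i\perp Z_i$ supported on the $m_i$ counted coordinates. The matrix $A^{-1}$ does not couple different coordinates. By (4) and (19), $x_i^T(S^{-1})_{ii}\,x_i\ge\Gamma$.

Finally, scale the preconditioner $T$ so that $S^{-1}\preceq T\preceq\kappa_TS^{-1}$. Since $T$ is block diagonal, $x^TTx\ge\Gamma\|x\|^2$ on the $m$-dimensional span of these vectors. On this span, $x^TA^{-1}x\ge(\Gamma/\kappa_T)\|x\|^2$. Therefore $A$ has at least $m$ eigenvalues no larger than $\kappa_T/\Gamma$. By (2),

$$1\le\det A\le(\kappa_T/\Gamma)^m(1+\sigma_1)^{2nK}.$$

It follows that

$$\kappa_T\ge\tfrac12(1+\sigma_1)^{-2n^2/\gamma}\,e^{2\psi_*K/N}.\qquad∎$$

## Appendix D. Lower Bound on the Number of Rounds

The proof hides part of the solution behind random rotations. This is a standard device in query lower bounds; see [22] and its references.

Put $m=2R+1$, so that $K=2m$. Let $Q_1,\dots,Q_m$ be independent Haar orthogonal matrices, let $\Psi=Q_m\cdots Q_1$, and let $\mathbf e$ be the first coordinate vector. Set

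$$\Phi_i=Q_i/8\quad(i\le m),\qquad\Phi_i=\operatorname{diag}(8,\tfrac18,\dots,\tfrac18)\quad(i>m).$$

Take $b_m=-\mathbf e$ and all other $b_i=0$.

**The condition number.** The blocks on the $j$th subdiagonal of $B_1^{-1}$ are, up to sign, products of $j$ consecutive $\Phi_i$. Their norms are at most $8^{\min(j,2m-j)}$. Summing over $j$ gives $\|B_1^{-1}\|\le\frac97\,8^m$. Since $\|B\|\le9$,

$$\kappa\le(81/7)^2\,64^m\le2^{12R+14}.$$

**The solution.** The vector $v$ minimizes $\|v\|^2$ subject to $Bv=b$, and $v_m=8^{-m}\Psi v_0+\mathbf e$. Any component of $\Psi v_0$ orthogonal to $\mathbf e$ only increases the norm. Hence $v_0=-t\Psi^T\mathbf e$, where $t$ minimizes

$$\|v\|^2=at^2+c(8^m-t)^2,\qquad a=\sum_{j=0}^{m-1}64^{-j},\quad c=\sum_{j=0}^m64^{-j}.$$

This gives $t=8^mc/(a+c)>0$ and

$$\frac{\|v_0\|^2}{\|v\|^2}=\frac c{a(a+c)}\ge\frac1{2a}\ge\frac{63}{128}.$$

Let $\xi=-\mathbf e^T\Psi\tilde v_0/\|\tilde v_0\|$ be the cosine of the angle between $\tilde v_0$ and $v_0$, with $\xi=0$ if $\tilde v_0=0$. A successful output has $\|\tilde v_0-v_0\|^2\le\frac{32}{63}\|v_0\|^2$, so $\xi\ge\sqrt{31/63}>2/3$. Success with probability at least $2/3$ would therefore imply

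$$\mathbb E\,\xi\ge\tfrac49-\tfrac13=\tfrac19. \tag{20}$$

**What the solves reveal.** Condition on the internal randomness of the algorithm, and split each round into a tangent stage and an adjoint stage. After any stage, the answers determine $Q_i$ on a subspace $\mathcal D_i$ of dimension at most $W$. This includes adjoint answers, because $Q_i^Ty=x$ is equivalent to $Q_ix=y$.

Given these answers, the $Q_i$ are independent, and each restricts to a uniformly distributed isometry from $\mathcal D_i^\perp$ to $(Q_i\mathcal D_i)^\perp$. This follows by induction on the queries. Each query is a function of earlier answers, and conditioning a uniform isometry on the image of one vector leaves a uniform isometry between the complements.

Let $V_i=Q_i\Pi_i$, where $\Pi_i$ projects orthogonally onto $\mathcal D_i$. The conditional mean of $Q_i$ is $V_i$, and that of $\Psi$ is $V_m\cdots V_1$. Evaluating these after the last stage gives

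$$\mathbb E\,\xi\le\mathbb E\,\|V_m\cdots V_1\|. \tag{21}$$

**The effect of one stage.** Use primes for values after a tangent stage. The subspaces $\mathcal D_i'$ are determined before its answers arrive. The matrix $Q_j$ maps each unit vector in $\mathcal D_j'\cap\mathcal D_j^\perp$ to a uniform unit vector in a space of dimension at least $n-W$. The expected squared length of its projection onto $\mathcal D_{j+1}'$ is at most $W/(n-W)$. Summing over an orthonormal basis gives

$$\mathbb E\,\|V_{j+1}'(V_j'-V_j)\|_F^2\le\frac{W^2}{n-W}.$$

For $i<k$, there is the telescoping identity

$$V_k'\cdots V_i'=V_k'V_{k-1}\cdots V_i+\sum_{j=i}^{k-1}V_k'\cdots V_{j+1}'(V_j'-V_j)V_{j-1}\cdots V_i.$$

All $V_j$ and $V_j'$ have norm at most 1, so

$$\mathbb E\,\|V_k'\cdots V_i'\|\le\mathbb E\,\|V_{k-1}\cdots V_i\|+\frac{mW}{\sqrt{n-W}}.$$

For an adjoint stage, the same argument applied to the transposes removes the factor $V_i$ instead of $V_k$.

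Apply these inequalities backward through all $2R=m-1$ stages. The one remaining factor is evaluated before any query, so it is zero. Therefore

$$\mathbb E\,\|V_m\cdots V_1\|\le\frac{m^2W}{\sqrt{n-W}}<\frac19.$$

With (21), this contradicts (20) and proves Theorem 5. ∎
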